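\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Spectral unions of ten intervals tile the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that a spectral union of at most ten bounded intervals is a translational tile of the real line. We also show that a bounded spectral set tiles whenever the number of cosets in its spectrum has at most one odd prime divisor or is a product of two primes. This covers every number up to twenty-nine. The main tools are a dilation theorem for finite spectral pairs and a structure theorem for small sets of roots of unity whose first power sums vanish.
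\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Fuglede conjectured that a set of finite positive measure has an orthogonal basis of exponentials exactly when it tiles by translations \cite{fuglede}. On the real line the implication from spectrality to tiling is open. It was proved for unions of two intervals by \L aba \cite{laba}, for three intervals by Shi \cite{shi}, and for four intervals by Bell \cite{bell4}. Bell then treated five intervals, and more generally any number of intervals whose lengths satisfy at most four independent rational relations \cite[Theorem~A and Corollary~B]{bell5}. We double the number of intervals, with no condition on the lengths.

\begin{theorem}
\label{thm:main}
If \(\Omega\subset\R\) is spectral and agrees, up to a null set, with a union of at most ten bounded intervals, then \(\Omega\) tiles \(\R\) by translations.
\end{theorem}

By the periodicity theorem of Iosevich and Kolountzakis \cite{ik}, a spectrum of \(\Omega\) has the form \(h^{-1}(S+\Z)\), where \(S\) is a finite subset of \(\R/\Z\). Put \(k=|S|\). Almost every fiber \(\{n\in\Z:x+nh\in\Omega\}\) forms a finite spectral pair with \(S\), and \(\Omega\) tiles as soon as all the fibers have a tiling complement in common. Such a complement was constructed for \(k\le5\) by Dutkay and Haussermann \cite{dh} and for \(k\le7\) by Bell \cite[Theorem~C]{bell5}. The proofs for four and five intervals use the secular determinant of \(\Omega\) to bring \(k\) into this range. That route ends soon afterwards, since eight intervals can have \(k=12\) at the minimal period \cite[Theorem~D]{bell5}.

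We control the prime divisors of \(k\) instead of its size. The first step is a common complement for infinitely many values of \(k\).

\begin{theorem}
\label{thm:cosets}
Let \(k=2^\alpha p^\beta\) or \(k=pq\), where \(p\) and \(q\) are primes and \(\alpha,\beta\ge0\). In particular \(k\) may be any positive integer up to \(29\). If a bounded measurable set \(E\subset\R\) has a spectrum \(h^{-1}(S+\Z)\) with \(|S|=k\), then \(E\) tiles \(\R\) by \(hB\) for a set \(B\subset\Z\) that depends only on \(S\). Moreover, in any finite cyclic group, every spectral set with \(k\) elements is a tile.
\end{theorem}

Earlier results in cyclic groups mostly restrict the order of the group. Spectral sets tile when the order is \(p^nqr\), by Zhang \cite{zhang}; when it is square-free, by Tan and Zhang \cite{tz}; and when it is \(p^aq^b\), by Song and Wang \cite{sw} and independently by Fan and Kiss \cite{fk}. The number of intervals or cosets does not bound the primes in the order of the relevant group. For tilings, Tijdeman's dilation theorem \cite{tijdeman} removes the primes that do not divide the size of the tile, and this is how Coven and Meyerowitz \cite{cm} pass from the order of the group to the size of the tile. We prove the spectral analog for odd dilations.

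\begin{theorem}
\label{thm:dilation}
Let \(A\subset\Z\) and \(S\subset\R/\Z\) form a spectral pair with \(k\) elements, and let \(r\) be an odd positive integer coprime to \(k\). Then \(rS\) has \(k\) elements, and \((A,rS)\) is a spectral pair.
\end{theorem}

When \(r\) is coprime to the denominators of \(S-S\), this is Galois conjugation. The content lies in the other case. There we compare the orthogonal projections defined by the residue classes of \(A\) and of \(S\) modulo powers of a prime \(p\). Galois conjugation forces certain pairs of projections to commute, and an obstruction to the dilation then makes \(-k/p\) an eigenvalue of a matrix of algebraic integers. Projections attached to residue classes are also central in \cite{sw}.

The second step uses the intervals. A fiber of \(\Omega\) consists of at most ten runs of consecutive integers. If its longest run has length \(m\), then \(k\le 10m\), and the first \(m-1\) power sums of the numbers \(e^{2\pi is}\), \(s\in S\), vanish. We show that \(S\) is then a disjoint union of cosets of subgroups of order at least \(m\), apart from one configuration in which all fibers are complete residue systems. At the minimal period, counting the cosets shows that \(k\le10\) or \(k=2^\alpha3^\beta\), and Theorem~\ref{thm:cosets} applies. The boundary unitary and the secular determinant are not needed.

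Section~\ref{sec:fibers} collects notation and the reduction to fibers. Theorem~\ref{thm:dilation} is proved in Section~\ref{sec:dilation} and Theorem~\ref{thm:cosets} in Section~\ref{sec:complements}. Section~\ref{sec:null} studies sets with vanishing power sums, and Section~\ref{sec:runs} applies this to fibers with few runs. Section~\ref{sec:assembly} completes the proof of Theorem~\ref{thm:main}. We do not prove the conjecture for an arbitrary number of intervals, and Section~\ref{sec:remarks} explains where the argument stops.

\section{Fibers and their character sums}
\label{sec:fibers}

Write \(\e(x)=e^{2\pi ix}\). A bounded measurable set \(E\subset\R\) of positive measure is \emph{spectral}, with \emph{spectrum} \(\Lambda\subset\R\), if the functions \(\e(\lambda x)\), \(\lambda\in\Lambda\), form an orthogonal basis of \(L^2(E)\). It \emph{tiles} by a countable set \(T\) if \(\sum_{t\in T}1_E(x-t)=1\) almost everywhere.

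Let \(H_d\) be the subgroup of order \(d\) in \(\R/\Z\), and let \(v_p\) be the \(p\)-adic valuation. For finite sets \(C\subset\R/\Z\) and \(A\subset\Z\), put
\[
\widehat C(t)=\sum_{s\in C}\e(ts)\quad(t\in\Z),\qquad
\widehat A(\xi)=\sum_{a\in A}\e(a\xi)\quad(\xi\in\R/\Z).
\]
By Galois conjugation, the vanishing of \(\widehat A(\xi)\) at a rational point depends only on the order of \(\xi\). Likewise, for \(C\subset H_N\), the vanishing of \(\widehat C(t)\) depends only on \(\gcd(t,N)\). A \emph{period} of \(C\) is a nonzero \(\xi\in\R/\Z\) with \(C+\xi=C\).

\begin{definition}
Let \(A\subset\Z\) and \(S\subset\R/\Z\) have \(k\) elements each. Then \((A,S)\) is a \emph{spectral pair}, and \(A\) is a \emph{spectrum} of \(S\), if the matrix \((\e(as))_{a\in A,\,s\in S}\) has orthogonal rows, or equivalently orthogonal columns. A \emph{common complement} for \(S\) is a set \(B\subset\Z\) such that \(A\oplus B=\Z\) for every spectrum \(A\) of \(S\).
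\end{definition}

For a spectral pair, Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\sum_{a\in A}|\widehat S(x-a)|^2=k^2\qquad(x\in\Z).
\end{equation}

\begin{theorem}[{\cite[Theorem~1.5]{ik}, \cite[Theorems~2.4 and~2.5]{bell4}}]
\label{thm:fiber}
Let \(E\subset\R\) be bounded and measurable. Every spectrum of \(E\) can be written as \(h^{-1}(S+\Z)\), with \(h>0\) and with \(S\subset\R/\Z\) a finite set that has no period. Whenever \(h^{-1}(S+\Z)\) is a spectrum of \(E\) and \(S\) is finite, the fiber
\[
A_x=\{n\in\Z:x+nh\in E\}
\]
is a spectrum of \(S\) for almost every \(x\).
\end{theorem}

In this situation a common complement \(B\) for \(S\) gives a tiling of \(E\) by \(hB\). Indeed, \(\sum_{b\in B}1_E(x+nh-bh)\) counts the representations of \(n\) in \(A_x+B\).

\begin{theorem}[{Fu and Song \cite[Theorem~1.2]{fs}}]
If \(S\) has a spectrum in \(\Z\), then \(S-S\subset\Q/\Z\).
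\end{theorem}

Translating \(S\) does not change its spectra, so we always assume \(S\subset H_N\) for some \(N\), which we may replace by a multiple.

Fix a prime \(p\), and write \(N=p^\nu M\) with \(\nu\ge1\) and \(p\nmid M\). Each \(s\in H_N\) is uniquely \(s_p+s_M\) with \(s_p\in H_{p^\nu}\) and \(s_M\in H_M\). For \(0\le j\le\nu\), a \emph{\(j\)-block} of \(C\subset H_N\) is the intersection of \(C\) with a coset of \(H_{p^jM}\). Blocks may be empty. Each \((j+1)\)-block is divided into \(p\) \(j\)-blocks, its \emph{children}. For a block \(T\), put
\[
\sigma_T(t)=\sum_{s\in T}\e(ts_M).
\]
The number \(\sigma_T(pt)\) is the image of \(\sigma_T(t)\) under the automorphism \(\e(1/M)\mapsto\e(p/M)\) of \(\Q(\e(1/M))\). The following comparison of coefficients is standard.

\begin{lemma}
\label{lem:compare}
Let \(C\subset H_N\), and suppose that \(\widehat C(t)=0\) and \(v_p(t)=j<\nu\). Then \(\sigma_T(t)\) has the same value on the \(p\) children \(T\) of any given \((j+1)\)-block.
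\end{lemma}

\begin{proof}
The map \(s\mapsto\e(ts_p)\) identifies the cosets of \(H_{p^jM}\) with the \(p^{\nu-j}\)th roots of unity. The children of one block correspond to one coset of the group of \(p\)th roots of unity. Thus \(\widehat C(t)\) is a combination of the \(p^{\nu-j}\)th roots of unity with coefficients \(\sigma_T(t)\in\Q(\e(1/M))\). The cyclotomic polynomial \(\Phi_{p^{\nu-j}}\) is irreducible over this field, so such a combination vanishes only if its coefficients are constant on those cosets.
\end{proof}

\section{Dilating a spectral pair}
\label{sec:dilation}

Throughout this section \(p\) is an odd prime. The first lemma is the only place where its parity matters.

\begin{lemma}
\label{lem:commute}
Let \(D\) be a unitary matrix with \(D^p=I\), and let \(P,Q\) be orthogonal projections. Suppose that \(P-Q\) commutes with \(D\), and that \(PD^tQ=0\) whenever \(p\nmid t\). Then \(R=PQ\) is an orthogonal projection, \(P-R\) commutes with \(D\), and \(RD^tR=0\) whenever \(p\nmid t\).
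\end{lemma}

\begin{proof}
Put \(Z=P-PQ\), and let \(p\nmid t\). Taking adjoints in the hypothesis gives \(QD^tP=0\). Hence
\[
PD^tP=PD^t(P-Q)=ZD^t,\qquad PD^tP=(P-Q)D^tP=D^tZ^*.
\]
Since \(p\) is odd, \(ZD^t=D^tZ^*\) holds for both \(t=1\) and \(t=2\). Therefore
\[
ZD^2=D(DZ^*)=DZD,
\]
so \(Z\) commutes with \(D\). The case \(t=1\) now gives \(Z=Z^*\), that is, \(PQ=QP\). Finally, \(RD^tR=Q(PD^tQ)P=0\).
\end{proof}

Let \((A,S)\) be a spectral pair with \(k\) elements, where \(S\subset H_N\) and \(N=p^\nu M\). A \emph{class modulo \(p^j\)} is the intersection of \(A\) with a residue class modulo \(p^j\). Its \(p\) \emph{children} are the classes modulo \(p^{j+1}\) into which it divides.

\begin{definition}
A level \(j\), with \(0\le j<\nu\), is \emph{active} at \(p\) if there are \(a,a'\in A\) with \(v_p(a-a')=j\) and a \(j\)-block \(T\) of \(S\) with \(\sigma_T(a-a')\ne0\).
\end{definition}

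\begin{proposition}
\label{prop:levels}
Let \(0\le j<\nu\), and let \(T\) be a \(j\)-block of \(S\).
\begin{enumerate}
\item[\rm(i)] If \(Y\) is a class modulo \(p^i\) with \(i\le j\), then \(k\) divides \(|Y||T|\).
\item[\rm(ii)] If \(Y\) is a class modulo \(p^{j+1}\), then \(k\) divides \(p|Y||T|\).
\item[\rm(iii)] If level \(j\) is active, then \(p\) divides \(k\). Moreover, some class modulo \(p^j\) has \(p\) nonempty children, and some \((j+1)\)-block has \(p\) nonempty children.
\end{enumerate}
\end{proposition}

\begin{proof}
For \(T\subset S\), the matrix
\[
F_T(a,a')=\frac1k\sum_{s\in T}\e((a-a')s)\qquad(a,a'\in A)
\]
is the orthogonal projection of \(\C^A\) onto the span of the columns indexed by \(T\). Disjoint sets \(T\) give orthogonal ranges.

Let \(T\) be a \(j\)-block, and let \(v_p(a-a')=i<j\). By Lemma~\ref{lem:compare}, the sum of \(\e((a-a')s)\) over any \((i+1)\)-block is a multiple of the sum of all \(p\)th roots of unity. Since \(T\) is a union of such blocks, \(F_T(a,a')=0\). Thus \(F_T\) restricts to a projection on \(\C^Y\) for each class \(Y\) modulo \(p^j\). Its trace \(|Y||T|/k\) is an integer. Summing over classes gives (i).

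Now fix a class \(Y\) modulo \(p^j\), and write its elements as \(a=a_0+p^ji(a)\). Its children \(Y_i\) are distinguished by \(i(a)\bmod p\). Also fix a \((j+1)\)-block, with children
\[
T_l=S\cap\bigl(\theta+l/p^{j+1}+H_{p^jM}\bigr)\qquad(l\in\Z/p\Z),
\]
where \(\theta\in H_{p^\nu}\). Define matrices indexed by \(Y\) by
\[
\Theta=\operatorname{diag}\bigl(\e(a\theta)\bigr),\qquad
D=\operatorname{diag}\bigl(\e(i(a)/p)\bigr),\qquad
P_l(a,a')=\frac{\sigma_{T_l}(a-a')}{k}.
\]
The restriction of \(F_{T_l}\) to \(\C^Y\) is \(\Theta D^lP_lD^{-l}\Theta^*\). Hence each \(P_l\) is an orthogonal projection, and \(P_lDP_{l+1}=0\). The entries of the \(P_l\) lie in \(\Q(\e(1/M))\). Applying the automorphisms that fix this field and move \(\e(1/p)\), we obtain
\[
P_lD^tP_{l+1}=0\qquad(p\nmid t).
\]
By Lemma~\ref{lem:compare}, the entry \(P_l(a,a')\) does not depend on \(l\) when \(a\) and \(a'\) lie in different children of \(Y\). So \(P_l-P_{l+1}\) commutes with \(D\), and Lemma~\ref{lem:commute} applies to \(R_l=P_lP_{l+1}\).

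Let \(E_i=p^{-1}\sum_{t=0}^{p-1}\e(-it/p)D^t\) be the coordinate projection onto \(Y_i\). It commutes with the projection \(P_l-R_l\). Also \(\tr(R_lD^t)=\tr(R_lD^tR_l)=0\) for \(p\nmid t\). Therefore
\begin{equation}
\label{eq:rank}
\frac{|Y_i||T_l|}{k}=\tr(E_iP_l)=\rank\bigl(E_i(P_l-R_l)\bigr)+\frac{\rank R_l}{p},
\end{equation}
which proves (ii).

Let \(X\) be obtained from \(P_l\) by replacing with zero every entry whose two indices lie in the same child of \(Y\). This matrix does not depend on \(l\), and
\[
X=P_l-\frac1p\sum_{t=0}^{p-1}D^tP_lD^{-t}=R_l-\frac1p\sum_{t=0}^{p-1}D^tR_lD^{-t}.
\]
If level \(j\) is active, choose the class and the block so that \(X\ne0\). Then \(R_l\ne0\) for every \(l\), and \eqref{eq:rank} shows that all \(Y_i\) and all \(T_l\) are nonempty. The \(p\) projections \(D^tR_lD^{-t}\) are mutually orthogonal, so \(X\) acts as \(-1/p\) on the range of \(DR_lD^{-1}\). Thus \(-k/p\) is an eigenvalue of \(kX\). The entries of \(kX\) are algebraic integers, so \(k/p\) is an integer.
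\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
It suffices to treat an odd prime \(r=p\) with \(p\nmid k\). By Proposition~\ref{prop:levels}, no level is active at \(p\). Let \(t\) be a nonzero difference of \(A\), and put \(j=\min(v_p(t),\nu)\). Then \(\sigma_T(t)=0\) for every \(j\)-block \(T\). For \(j<\nu\) this says that level \(j\) is not active, and for \(j=\nu\) it says that \(\widehat S(t)=0\). By conjugation, \(\sigma_T(pt)=0\) as well. Since \(\e(pts_p)\) is constant on each \(j\)-block, \(\widehat S(pt)=0\).

The square matrix \((\e(pas))_{a\in A,\,s\in S}\) therefore has orthogonal rows. Its columns are then orthogonal too, and in particular distinct.
\end{proof}

\section{Common complements for the fibers}
\label{sec:complements}

Write \(\Z_N=\Z/N\Z\). A subset of \(\Z_N\) is spectral if a set of its representatives is a spectrum of some \(S\subset H_N\). We use the following results.

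\begin{theorem}
\label{thm:known}
Let \(p,q,r\) be distinct primes.
\begin{enumerate}
\item[\rm(i)] Spectral subsets of \(\Z_{p^aq^b}\) tile \cite[Theorem~1]{sw}, \cite[Corollary~1.4]{fk}.
\item[\rm(ii)] Let \(f\ge0\) be a function on \(\Z_{p^aq^b}\) with \(f(0)=1\) and with nonnegative Fourier transform. The tiles \(F\) of \(\Z_{p^aq^b}\) that satisfy \(1_F*f=1\) have a tiling complement in common \cite[Lemma~3.1]{fk}.
\item[\rm(iii)] Spectral subsets of \(\Z_{r^apq}\) tile \cite{zhang}.
\item[\rm(iv)] If \(F\oplus T=\Z_N\) and \(n\ge1\) is coprime to \(|F|\), then multiplication by \(n\) is injective on \(F\), and \(nF\oplus T=\Z_N\) \cite[Theorem~1]{tijdeman}.
\end{enumerate}
\end{theorem}

Let \(S\subset H_N\) have \(k\) elements and have a spectrum. Let \(r\) be the largest odd divisor of \(N\) that is coprime to \(k\). By Theorem~\ref{thm:dilation}, every spectrum of \(S\) is a spectrum of \(rS\subset H_{N/r}\). In looking for a common complement we may therefore assume that \emph{every odd prime divisor of \(N\) divides \(k\)}.

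\begin{proposition}
\label{prop:twoprime}
If \(|S|=2^\alpha p^\beta\) with \(p\) an odd prime, then \(S\) has a common complement.
\end{proposition}

\begin{proof}
We may take \(N=2^ap^b\) with \(a,b\ge1\). Each spectrum of \(S\) reduces injectively to a spectral subset \(F\) of \(\Z_N\), which tiles by Theorem~\ref{thm:known}(i). The function \(f=|\widehat S|^2/k^2\) on \(\Z_N\) is nonnegative and positive definite, with \(f(0)=1\). It satisfies \(1_F*f=1\) by \eqref{eq:parseval}. Theorem~\ref{thm:known}(ii) gives one complement for all these sets \(F\), and its preimage in \(\Z\) is a common complement for \(S\).
\end{proof}

For a product of two odd primes, we lower the exponents of both primes in \(N\) to one.

\begin{lemma}
\label{lem:onelevel}
Let \((A,S)\) be a spectral pair with \(k=pq\) elements, where \(p\ne q\) are odd primes in either order. At most one level is active at \(p\).
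\end{lemma}

\begin{proof}
Suppose that levels \(j<j'\) are both active. By Proposition~\ref{prop:levels}(iii), level \(j\) supplies a class with \(p\) nonempty children and a block with \(p\) nonempty children. Let \(Y\) and \(T\) be their smallest children. Define \(Y'\) and \(T'\) in the same way at level \(j'\). All four sets have at most \(q\) elements. Parts (i) and (ii) of the proposition give
\[
pq\mid|Y||T'|,\qquad q\mid|Y||T|,\qquad q\mid|Y'||T'|.
\]
By the first relation, exactly one of \(Y\) and \(T'\) has \(q\) elements.

Suppose that \(|Y|=q\) and \(|T'|<q\). Then \(Y\) and its siblings all have \(q\) elements and exhaust \(A\). Every class modulo \(p^{j'}\) thus has at most \(q\) elements, so \(|Y'|<q\). This contradicts the third relation.

Suppose that \(|T'|=q\) and \(|Y|<q\). Then \(T'\) and its siblings all have \(q\) elements and exhaust \(S\). Every \((j+1)\)-block thus has at most \(q\) elements, so \(|T|<q\). This contradicts the second relation.
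\end{proof}

Call a level \(j\) \emph{admissible} at \(p\) if no other level is active at \(p\). For \(a\in\Z\), put \(\delta_{p,j}(a)=\lfloor a/p^j\rfloor\bmod p\). For \(s\in H_N\), let \(\varepsilon_j(s)\) be the coefficient of \(p^{-j-1}\) in the finite base-\(p\) expansion of \(s_p\in[0,1)\). The function \(\varepsilon_j\) is constant on \(j\)-blocks and distinguishes the children of a \((j+1)\)-block. Put
\[
s^*=\varepsilon_j(s)/p+s_M\in H_{pM},
\]
and choose an integer \(a^*\) with \(a^*\equiv\delta_{p,j}(a)\pmod p\) and \(a^*\equiv a\pmod M\). We call the resulting pair \((A^*,S^*)\) the \emph{compression} of \((A,S)\) at level \(j\).

\begin{lemma}
\label{lem:compress}
The compression of a spectral pair at an admissible level is a spectral pair of the same size.
\end{lemma}

\begin{proof}
Let \(a\ne a'\) in \(A\), and put \(u=\delta_{p,j}(a)-\delta_{p,j}(a')\). We must show that
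\[
\sum_{s\in S}\e\bigl(u\varepsilon_j(s)/p\bigr)\,\e\bigl((a-a')s_M\bigr)=0.
\]
Put \(i=\min(v_p(a-a'),\nu)\). If \(i=j\), then \(p\nmid u\), and the sum vanishes by Lemma~\ref{lem:compare}. If \(i\ne j\), then \(\sigma_T(a-a')=0\) for every \(i\)-block \(T\). In that case the first factor is constant on \(i\)-blocks: for \(i<j\) because \(\varepsilon_j\) is, and for \(i>j\) because \(u=0\). So the sum vanishes again. Orthogonality also shows that both maps \(a\mapsto a^*\) and \(s\mapsto s^*\) are injective.
\end{proof}

\begin{proposition}
\label{prop:pq}
If \(|S|=pq\) with distinct odd primes \(p\) and \(q\), then \(S\) has a common complement.
\end{proposition}

\begin{proof}
Take \(N=2^cp^\nu q^\mu\) with positive exponents, and let \(A\) be a spectrum of \(S\). By Lemma~\ref{lem:onelevel} there is an admissible level \(j\) at \(p\). Compress at that level. Then compress the new pair at a level \(j'\) that is admissible for it at \(q\). The result is a spectral pair in \(\Z_{2^cpq}\).

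Both members of this pair tile, by Theorem~\ref{thm:known}(iii). By part (iv) with \(n=2^c\), each is a complete residue system modulo \(pq\). Consequently \(\varepsilon_j\) takes each value \(q\) times on \(S\), and
\begin{equation}
\label{eq:digits}
(\delta_{p,j},\delta_{q,j'})\colon A\to\Z_p\times\Z_q\quad\text{is a bijection.}
\end{equation}

We claim that \(j\) does not depend on \(A\). Translating \(S\) by \(\theta\in H_{p^\nu}\) preserves the active levels. So, with \(W=\{x\in H_{p^\nu}:\varepsilon_j(x)=0\}\),
\[
\sum_{s\in S}1_W(s_p+\theta)=q\qquad(\theta\in H_{p^\nu}).
\]
The Fourier coefficient
\[
\widehat W(p^j)=p^j\sum_{0\le n<p^{\nu-j-1}}\e(n/p^{\nu-j})
\]
is nonzero, and therefore \(\sum_{s\in S}\e(p^js_p)=0\). In other words, \(\Phi_{p^{\nu-j}}\) divides the integer polynomial \(\sum_{s\in S}z^{p^\nu s_p}\). If this held for two values of \(j\), evaluation at \(z=1\) would give \(p^2\mid pq\). This proves the claim.

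The first compression \(S^*\) now depends only on \(S\). The claim, applied to \(S^*\) with the two primes interchanged, shows that \(j'\) also depends only on \(S\). For every spectrum \(A\) and every \(x\in\Z\), the set \(x-A\) is again a spectrum, so it satisfies \eqref{eq:digits}. Hence
\[
B=\{b\in\Z:\delta_{p,j}(b)=0,\ \delta_{q,j'}(b)=0\}
\]
meets each \(x-A\) exactly once, and \(A\oplus B=\Z\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
Propositions~\ref{prop:twoprime} and~\ref{prop:pq} give a common complement \(B\) for \(S\), and \(E\) tiles by \(hB\) by Theorem~\ref{thm:fiber}. The only positive integers below \(30\) with two distinct odd prime divisors are \(15\) and \(21\), so all \(k\le29\) are covered.

For a spectral subset of \(\Z_N\), every set of representatives is a spectrum of the same \(S\), and so tiles with the same \(B\). Replacing one representative \(a\) by \(a+N\) shows that \(B+N=B\). The tiling therefore descends to \(\Z_N\).
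\end{proof}

\section{Sets whose first power sums vanish}
\label{sec:null}

\begin{definition}
Let \(m>0\) be real. A finite set \(C\subset\Q/\Z\) is \emph{\(m\)-null} if \(\widehat C(t)=0\) for all integers \(t\) with \(0<t<m\). Put \(\kappa(C)=\prod_pp^{r_p}\), where \(r_p\) is the number of \(j\ge1\) for which \(C-C\) contains an element of order \(p^j\).
\end{definition}

Both notions are invariant under translation. A coset of \(H_d\) is \(d\)-null and has \(\kappa=d\). If \(C\subset C'\), then \(\kappa(C)\) divides \(\kappa(C')\).

\begin{lemma}
\label{lem:kappa}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If \(S\) has a spectrum, then \(\kappa(S)\) divides \(|S|\).
\item[\rm(ii)] For each prime \(p\), a coset of \(H_d\) contains at most \(d\,p^{v_p(\kappa(C))-v_p(d)}\) points of \(C\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(A\) be a spectrum of \(S\), translated to consist of nonnegative integers. A difference of order \(p^j\) in \(S\) makes \(\Phi_{p^j}\) divide \(\sum_{a\in A}z^a\). Since \(\Phi_{p^j}(1)=p\), evaluation at \(z=1\) gives (i).

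For (ii), put \(v=v_p(d)\) and split the coset into \(d/p^v\) cosets of \(H_{p^v}\). Within one of these, the tree formed by the cosets of \(H_{p^v}\supset H_{p^{v-1}}\supset\dots\supset H_1\) that meet \(C\) can branch on at most \(r_p\) levels. So it has at most \(p^{r_p}\) endpoints.
\end{proof}

Let \(C\subset H_N\) be nonempty. Among the divisors \(d\) of \(N\) with \(\widehat C(d)\ne0\), let \(\mathcal D\) be the set of those that are minimal under divisibility. Let \(L\) be the least common multiple of \(\mathcal D\). Every \(t\) with \(\widehat C(t)\ne0\) is a multiple of an element of \(\mathcal D\). In particular \(C\) is invariant under \(H_g\), where \(g=\gcd\mathcal D\).

A set \(\mathcal P\) of prime divisors of \(L/d\) \emph{separates} \(d\in\mathcal D\) if each other \(d'\in\mathcal D\) satisfies \(v_p(d')>v_p(d)\) for some \(p\in\mathcal P\). The set of all prime divisors of \(L/d\) has this property. The next lemma is a variant of the cube rule for cyclotomic divisibility; see \cite{kmsv,ll}. Write \(\nabla_\xi f(x)=f(x+\xi)-f(x)\).

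\begin{lemma}
\label{lem:cuboid}
Let a nonempty set \(\mathcal P\) separate \(d\), and put \(\xi_p=p^{-1-v_p(d)}\) for \(p\in\mathcal P\). For any integers \(n_p\), the function
\[
\Bigl(\prod_{p\in\mathcal P}\nabla_{n_p\xi_p}\Bigr)1_C
\]
is \(H_d\)-periodic. It is not identically zero when all \(n_p=1\). Consequently some coset of \(H_d\) contains at least \(2^{1-|\mathcal P|}d\) points of \(C\).
\end{lemma}

\begin{proof}
The operator multiplies \(\widehat C(t)\) by \(\prod_p(\e(-tn_p\xi_p)-1)\). This factor vanishes when \(t\) is a multiple of an element \(d'\ne d\) of \(\mathcal D\). The Fourier transform of the function is thus supported on multiples of \(d\). When all \(n_p=1\), it is nonzero at \(d\).

In that case the function is a nonzero constant on some coset of \(H_d\). It is a signed sum of translates of \(1_C\), with \(2^{|\mathcal P|-1}\) terms of each sign. The translates having the sign of the constant cover the coset.
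\end{proof}

\begin{proposition}
\label{prop:smooth}
Let \(C\subset H_N\) be nonempty and \(m\)-null, with \(|C|<10m\). Suppose that \(N\) has no prime divisor greater than \(7\), and that \(C\) contains no coset of a subgroup of order at least \(m\). Then \(\kappa(C)\ge15m/2\).

If also \(\kappa(C)<10m\), then there is an integer \(g\ge m/2\) such that \(\kappa(C)=15g\) and \(C+H_g=C\). In that case \(g(C-C)\) contains an element of order \(3\), an element of order \(5\), and an element of order \(15\) or \(30\).
\end{proposition}

\begin{proof}
Every \(d\in\mathcal D\) is at least \(m\), so \(C\) contains no coset of \(H_d\). Hence \(|\mathcal D|\ge2\), and by Lemma~\ref{lem:cuboid} no element of \(\mathcal D\) is separated by a single prime. In particular, every \(L/d\) has at least two distinct prime divisors.

For \(p\in\{2,3,5,7\}\), choose \(d_p\in\mathcal D\) with \(v_p(d_p)=v_p(L)\). Then \(L/d_p\) is coprime to \(p\), so it has \(\rho_p\in\{2,3\}\) distinct prime divisors. Put
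\[
\lambda_p=p^{\max(0,\,v_p(L)-v_p(\kappa(C)))}.
\]
Lemmas~\ref{lem:kappa}(ii) and~\ref{lem:cuboid} give \(\lambda_p\le2^{\rho_p-1}\le4\). Thus \(\lambda_5=\lambda_7=1\), and \(\kappa(C)\) is a multiple of \(L/(\lambda_2\lambda_3)\).

\emph{The case \(\lambda_2=4\) does not occur.} Suppose it does, and put \(d=d_2\). Then the prime divisors of \(L/d\) are \(3\), \(5\) and \(7\), and each coset of \(H_d\) contains at most \(d/4\) points of \(C\). Choose \(x\) with \(\nabla_{\xi_3}\nabla_{\xi_5}\nabla_{\xi_7}1_C(x)\ne0\). For integers \(0\le y_p<p\), put
\[
w(y_3,y_5,y_7)=\frac1d\bigl|C\cap(x+y_3\xi_3+y_5\xi_5+y_7\xi_7+H_d)\bigr|\in[0,\tfrac14].
\]
These \(105\) cosets are distinct.

A \emph{box} is a product of three two-element sets of coordinates, its \emph{sides}. By Lemma~\ref{lem:cuboid}, the alternating sum of \(w\) over the eight corners of a box is an integer. Call the box \emph{charged} if this integer is nonzero. The box \(\{0,1\}^3\) is charged. In a charged box, \(w\) must equal \(1/4\) at the four corners of one parity and \(0\) at the other four. So each edge has an endpoint with \(w=1/4\).

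Suppose that a charged box has a side \(\{u,u'\}\), and let \(u''\) be a third value. Alternating sums are additive, so replacing this side by one of \(\{u,u''\}\) and \(\{u'',u'\}\) gives another charged box. We can therefore make a side contain any prescribed value while keeping the other two sides.

For each \((y_5,y_7)\), this gives a charged box with the edge \(\{0,1\}\times\{y_5\}\times\{y_7\}\). We obtain \(35\) points with \(y_3\in\{0,1\}\) and \(w=1/4\). For each \(y_7\), it also gives a charged box with an edge in the second coordinate on which the first and third coordinates are \(2\) and \(y_7\). We obtain \(7\) further points with \(w=1/4\). Hence \(|C|\ge42d/4>10m\), a contradiction.

\emph{The lower bound.} We now have \(\lambda_2\le2\). If \(\lambda_3=3\), then \(70\) divides \(L/d_3\), so
\[
\kappa(C)\ge L/6\ge70m/6>10m,
\]
and there is nothing more to prove. Otherwise \(L\) divides \(2\kappa(C)\). The number \(L/d_2\) is odd and has at least two distinct prime divisors, so \(\kappa(C)\ge L/2\ge15m/2\).

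\emph{The case \(\kappa(C)<10m\).} Here every \(L/d\) is less than \(20\), so it belongs to \(\{6,10,12,14,15,18\}\). If \(L/d\) were \(12\), \(14\) or \(18\), then \(d\) would be separated by the single prime \(2\), \(7\) or \(3\), respectively. The numbers \(L/d\) have greatest common divisor \(1\), so they are exactly \(6\), \(10\) and \(15\). Thus \(L=30g\) and \(\mathcal D=\{2g,3g,5g\}\), with \(2g\ge m\), and \(C+H_g=C\). Since \(\kappa(C)\) is a multiple of \(15g\) and is less than \(20g\), it equals \(15g\).

By Lemma~\ref{lem:cuboid}, \(C\) contains at least half of a coset of \(H_{3g}\) and at least half of a coset of \(H_{5g}\). This gives elements of orders \(3\) and \(5\) in \(g(C-C)\). For \(d=2g\), the proof of that lemma covers a coset of \(H_{2g}\) by two translates of \(C\) that differ by \(\xi_3\pm\xi_5\). Neither translate covers it alone, so both meet it. Hence \(C-C\) meets \(\xi_3\pm\xi_5+H_{2g}\), and multiplication by \(g\) gives an element of order \(15\) or \(30\).
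\end{proof}

Larger primes are handled by Newton's identities. Fix a prime \(p\), and write \(N=p^\nu M\) as before. We call the \(0\)-blocks of a set its \emph{leaves}. Each leaf is a translate of a subset of \(H_M\), namely its set of components \(s_M\).

A set is \emph{\(m\)-balanced} at \(p\) if, for every integer \(0<t<m\), the sum \(\sigma_T(t)\) has the same value on the \(p\) leaves of any given \(1\)-block. Every \(m\)-null set is \(m\)-balanced. Lemma~\ref{lem:compare} gives the equalities for \(p\nmid t\), and conjugation carries them from \(t\) to \(pt\).

\begin{lemma}
\label{lem:leaves}
Let \(p\ge11\), and let \(C\) be \(m\)-balanced at \(p\), with \(|C|<10m\). In each \(1\)-block, two of the leaves have the same set of components \(s_M\). In particular, if \(C-C\) has no element of order \(p\), then every leaf of \(C\) is \(m\)-null.
\end{lemma}

\begin{proof}
Put \(n=\lceil m\rceil-1\). At most nine leaves have more than \(n\) points, so each \(1\)-block has two leaves with at most \(n\) points. For each of the two, list the numbers \(\e(s_M)\) and pad the list with zeros to length \(n\). The two lists have the same first \(n\) power sums, so they agree up to order.

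If these two leaves are nonempty, they give a difference of order \(p\). If they are empty, balance makes every leaf of the block \(m\)-null.
\end{proof}

\begin{proposition}
\label{prop:kappa}
If \(C\) is nonempty and \(m\)-null, with \(|C|<10m\), then \(\kappa(C)\ge m\).
\end{proposition}

\begin{proof}
We use induction on \(N\), where \(C\subset H_N\), for all real \(m>0\) at once. If \(N\) has no prime divisor greater than \(7\), then either \(C\) contains a coset of order at least \(m\), or Proposition~\ref{prop:smooth} applies. Otherwise take a prime \(p\ge11\) dividing \(N\). Choose a smallest leaf in each \(1\)-block, and let \(G\) be the union of the chosen leaves.

If \(G\) is empty, every leaf is \(m\)-null by balance. A nonempty leaf is a translate of a subset of \(H_M\), and the induction hypothesis applies to it.

Suppose that \(G\) is nonempty. Some \(1\)-block then has \(p\) nonempty leaves, so \(C-C\) has an element of order \(p\) by Lemma~\ref{lem:leaves}. Multiplication by \(p\) is injective on \(G\). For \(0<pt<m\), the factor \(\e(pts_p)\) is constant on \(1\)-blocks, and balance gives
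\[
0=\widehat C(pt)=p\,\widehat G(pt).
\]
Thus \(pG\subset H_{N/p}\) is \((m/p)\)-null and has fewer than \(10m/p\) points. By induction, \(\kappa(pG)\ge m/p\).

A difference of order \(p^j\) in \(pG\), with \(j\ge1\), comes from a difference of order \(p^{j+1}\) in \(G\). A difference of order \(q^j\), with \(q\ne p\), comes from two points of \(G\) in one \(1\)-block. These lie in one leaf, so their difference also has order \(q^j\). Counting the difference of order \(p\) as well, we get \(\kappa(C)\ge p\,\kappa(pG)\ge m\).
\end{proof}

\section{Fibers with at most ten runs}
\label{sec:runs}

A \emph{run} of a finite set \(A\subset\Z\) is a maximal set of consecutive integers in \(A\).

\begin{proposition}
\label{prop:runs}
Let \(S\subset\R/\Z\) have \(k\) elements and no period. Suppose that some spectrum of \(S\) has at most ten runs. Then \(k\le10\), or \(k=2^\alpha3^\beta\), or every spectrum of \(S\) is a complete residue system modulo \(k\).
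\end{proposition}

For the rest of the section, assume the hypotheses of the proposition and that \(k>10\). Fix a spectrum \(A\) with at most ten runs, and let \(m\ge2\) be the length of its longest run. The integers \(1,\dots,m-1\) are differences of \(A\), so \(S\) is \(m\)-null.

\begin{lemma}
We have \(k<10m\).
\end{lemma}

\begin{proof}
Otherwise \(A\) consists of ten runs of length \(m\), with first points \(a_1,\dots,a_{10}\). Comparing \eqref{eq:parseval} at \(x\) and at \(x-1\) shows that the function
\[
x\longmapsto\sum_j|\widehat S(x-a_j)|^2
\]
has period \(m\). It vanishes at \(x=a_1+i\) for \(0<i<m\), since these points of \(A\) differ from every \(a_j\). Hence \(\widehat S(t)=0\) whenever \(m\nmid t\). This makes \(1/m\) a period of \(S\), a contradiction.
\end{proof}

\begin{lemma}
\label{lem:large}
The set \(S-S\) contains no element of prime order \(p\ge11\).
\end{lemma}

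\begin{proof}
Suppose that \(s\) and \(s+\xi\) lie in \(S\), where \(\xi\) has prime order \(p\ge11\). We first show that \(s+H_p\subset S\).

Since \(\widehat A(\xi)=0\), the classes \(A_i\) of \(A\) modulo \(p\) have equal sizes. There are fewer than \(p\) runs, so some class \(A_{i_0}\) contains no first point of a run. Then \(A_{i_0}-1\subset A_{i_0-1}\), and equality of the sizes gives
\begin{equation}
\label{eq:free}
A_{i_0}=A_{i_0-1}+1.
\end{equation}

Let \(s'\in S\setminus(s+H_p)\). Both \(s-s'\) and \(s+\xi-s'\) are zeros of \(\widehat A\), and at least one of them, say \(\eta\), has order divisible by \(p\). We claim that \(\widehat A\) vanishes on \(\eta+H_p\). If \(p^2\) divides the order of \(\eta\), all elements of this coset have the same order, and the claim follows. Otherwise \(\eta_p\) has order \(p\), and \(\eta_M\ne0\). Irreducibility of \(\Phi_p\) over \(\Q(\e(1/M))\) shows that the sums \(\widehat{A_i}(\eta_M)\) have a common value \(\varphi\). By \eqref{eq:free}, \(\varphi=\e(\eta_M)\varphi\), so \(\varphi=0\). The claim follows again.

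Also \(\widehat A\) vanishes on \(H_p\setminus\{0\}\). So if some \(x\in s+H_p\) were outside \(S\), the vector \((\e(ax))_{a\in A}\) would be orthogonal to all \(k\) columns of the spectral pair. This is impossible, and hence \(s+H_p\subset S\).

Let \(S''\) be obtained from \(S\) by removing every coset of \(H_p\) contained in \(S\). It is nonempty, because \(S\) has no period. By what was just proved, it has no difference of order \(p\). It is \(m\)-balanced at \(p\), because the same components \(s_M\) were removed from all leaves of a \(1\)-block. By Lemma~\ref{lem:leaves}, a nonempty leaf \(C\) of \(S''\) is \(m\)-null, and Proposition~\ref{prop:kappa} gives \(\kappa(C)\ge m\).

The number \(\kappa(C)\) is coprime to \(p\), and both it and \(p\) divide \(\kappa(S)\). Lemma~\ref{lem:kappa}(i) now gives \(k\ge p\,\kappa(C)\ge11m\), a contradiction.
\end{proof}

\begin{lemma}
\label{lem:dichotomy}
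Either \(S\) is a disjoint union of cosets of subgroups of order at least \(m\), or every spectrum of \(S\) is a complete residue system modulo \(k\).
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:leaves} and~\ref{lem:large} successively at the primes \(p\ge11\) dividing \(N\). This splits \(S\) into \(m\)-null sets, each of which is a translate of a subset of \(H_{N_0}\), where \(N_0\) has no prime divisor greater than \(7\). From each piece, remove cosets of order at least \(m\) for as long as possible. The remainders stay \(m\)-null. If they are all empty, the first alternative holds.

Otherwise let \(C\) be a nonempty remainder. Since \(\kappa(C)\) divides \(k\) and \(k<10m\), the second part of Proposition~\ref{prop:smooth} applies. As \(k\) is a multiple of \(15g\) and \(k<10m\le20g\), we have \(k=15g\).

Let \(A'\) be any spectrum of \(S\). Since \(C+H_g=C\), the function \(\widehat{A'}\) vanishes on \(H_g\setminus\{0\}\), and on \(\eta+H_g\) whenever \(\eta\in C-C\) and \(g\eta\ne0\). By Fourier inversion on \(H_g\), each set
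\[
V=\{v\in\Z:u+gv\in A'\}\qquad(0\le u<g)
\]
has \(15\) elements and satisfies \(\widehat V(g\eta)=0\) for all such \(\eta\). So \(\widehat V\) vanishes at the points of order \(3\), at those of order \(5\), and at those of order \(15\) or those of order \(30\).

Let \(n(y,z)\) count the elements of \(V\) congruent to \(y\) modulo \(3\) and to \(z\) modulo \(5\). The first two zeros say that \(\sum_zn(y,z)=5\) and \(\sum_yn(y,z)=3\). The third says that
\[
\sum_{y,z}n'(y,z)\,\e(y/3)\,\e(z/5)=0,
\]
where \(n'=n\) in the case of order \(15\), and \(n'\) counts each element \(v\) with the sign \((-1)^v\) in the case of order \(30\). Since \(\Phi_5\) is irreducible over \(\Q(\e(1/3))\), we get \(n'(y,z)=f_1(y)+f_2(z)\) with integer-valued \(f_1\) and \(f_2\). In both cases
\[
n(y,z)\equiv f_1(y)+f_2(z)\pmod2.
\]
Summing over \(z\) shows that \(f_1\) is constant modulo \(2\), and summing over \(y\) shows the same for \(f_2\). All \(15\) numbers \(n(y,z)\) thus have the same parity. Their sum is \(15\), so they are all odd, and hence all equal to \(1\). Each \(V\) is therefore a complete residue system modulo \(15\), and \(A'\) is one modulo \(15g=k\).
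\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:runs}]
By Lemma~\ref{lem:dichotomy}, we may assume that \(S\) is a disjoint union of cosets of orders \(d_1,\dots,d_r\ge m\). Each \(d_j\) divides \(k\), by Lemma~\ref{lem:kappa}(i), and \(k/d_j\le9\).

Suppose that a prime \(q\ge5\) divides \(k\). Some \(d_j\) is not divisible by \(q\), since otherwise \(1/q\) would be a period of \(S\). For every such \(j\), the integer \(k/d_j\) is a multiple of \(q\) that is less than \(2q\). So all these cosets have the same order \(d=k/q\).

Let \(n\ge1\) be their number. Reducing \(k=\sum_jd_j\) modulo \(q\) gives \(q\mid nd\). Since \(q\nmid d\), we have \(n\ge q\), so these cosets exhaust \(S\). Then \(1/d\) is a period of \(S\), because \(d\ge m\ge2\). This contradiction shows that \(k=2^\alpha3^\beta\).
\end{proof}

\section{Proof of the main theorem}
\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
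Changing \(\Omega\) on a null set affects neither spectrality nor tiling, so we take \(\Omega\) to be a union of at most ten bounded intervals. By Theorem~\ref{thm:fiber}, it has a spectrum \(h^{-1}(S+\Z)\) in which \(S\) has no period, and almost every fiber \(A_x\) is a spectrum of \(S\). Each interval contributes a set of consecutive integers to \(A_x\), so every fiber has at most ten runs.

Proposition~\ref{prop:runs} therefore applies, with \(k=|S|\). If \(k\le10\) or \(k=2^\alpha3^\beta\), then \(\Omega\) tiles by Theorem~\ref{thm:cosets}. In the remaining case \(k\Z\) is a common complement for \(S\), and \(\Omega\) tiles by the lattice \(hk\Z\).
\end{proof}

\section{Remarks}
\label{sec:remarks}

\begin{remark}
Theorem~\ref{thm:main} for every number of intervals would imply that spectral sets tile in every finite cyclic group. By \cite{dl,fs}, that statement is equivalent to the spectral-to-tiling implication for all bounded subsets of the line. We neither prove nor disprove it. The first cases not covered here are eleven intervals and thirty cosets.

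The number ten enters at three points. Lemma~\ref{lem:large} needs fewer runs than the prime \(11\). The estimates of Section~\ref{sec:null} use \(|C|<10m\). Finally, the count that ends Section~\ref{sec:runs} needs \(k/d_j<2q\) for \(q=5\).
\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thm:dilation} holds for \(r=2\) when \(k\) is odd. If it does, the proof of Proposition~\ref{prop:twoprime} extends to every \(k\) with at most two distinct prime divisors. A new argument would be needed, because Lemma~\ref{lem:commute} fails for \(p=2\). To see this, take \(D=\operatorname{diag}(1,-1)\), and let \(P\) and \(Q\) project onto \((\cos\theta,\sin\theta)\) and \((\sin\theta,\cos\theta)\), with \(0<\theta<\pi/4\). Then \(P-Q\) is diagonal and \(PDQ=0\), but \(PQ\ne QP\).
\end{remark}

\end{document}
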